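\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Prescribed Growth of Level Set Diameters in Heterogeneous F-KPP Equations, and the Sharp Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $\alpha\in(0,1]$, we construct a bounded medium $\xi$ in which every level set of the solution to the F-KPP equation has diameter of order $t^\alpha$ at \emph{all} large times. The power $t^\alpha$ may be replaced by any unbounded positive concave function. Drewitz, Hanigk and Hartung had obtained the order $t^\alpha$ for $\alpha\in(1/4,1)$, for one small level, and along a sequence of times. We also find the largest order of growth in the critical regime $\sup\xi=2\inf\xi$: in every such medium the diameter is $O(t^{1/4}(\log t)^{3/4})$, and this order is attained.

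The critical upper bound rests on a change of the space variable which turns a time-dependent solution of the homogeneous equation into a subsolution in an arbitrary medium.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Discussion and previous results}

We study the heterogeneous F-KPP equation
\begin{equation}\label{eq:KPP}\tag{F-KPP}
\begin{split}
u_t(t,x)&=\tfrac12u_{xx}(t,x)+\xi(x)F(u(t,x)),\qquad (t,x)\in(0,\infty)\times\R,\\
u(0,\cdot)&=\one_{(-\infty,0]}.
\end{split}
\end{equation}
The \emph{medium} $\xi$ is locally H\"older continuous, with $\mu_-:=\inf\xi>0$ and $\mu_+:=\sup\xi<\infty$. For constant $\xi$ and $F(u)=u(1-u)$ this is the equation of Fisher \cite{Fis37} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP37}, and the solution takes each value in $(0,1)$ at exactly one point. If $\xi$ varies, a favorable region can fill up before the front has reached it. To measure this effect, set, for $\eps\in(0,1)$ and $t>0$,
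\[
m^{\eps,+}(t):=\sup\{x:u(t,x)\ge\eps\},\qquad m^{\eps,-}(t):=\inf\{x:u(t,x)\le\eps\}.
\]
The solution equals $\eps$ at both points, and $I^\eps(t):=m^{\eps,+}(t)-m^{\eps,-}(t)$ is the diameter of the $\eps$-level set.

The behavior of $I^\eps$ depends on the ratio $\mu_+/\mu_-$. For $\mu_+<2\mu_-$, Zlato\v s \cite{Zla12} constructed transition fronts, and their existence implies that $I^\eps$ is bounded \cite{HN22}. Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{NRRZ12} showed that such fronts need not exist if $\mu_+>2\mu_-$. In this regime, \v Cern\'y, Drewitz and Schmitz \cite{CDS23} found random media with at least logarithmic growth along a sequence of times. Hamel and Nadin \cite{HN22} found media with $\limsup I^\eps(t)/t>0$ for small $\eps$, while $\liminf I^\eps(t)/t=0$. For almost periodic media and slowly decaying initial conditions, Liang, Xu, Zhou and Zhou \cite{LXZZ26} proved that the width of the front can be unbounded along a sequence, without a rate.

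The work closest to ours is that of Drewitz, Hanigk and Hartung \cite{DHH26}. For $\alpha\in(1/4,1)$ and small $\eps$, their Theorem~1.1 gives a medium, depending on $\alpha$ and $\eps$, and times $t_n\to\infty$ such that $I^\eps(t_n)$ is of order $t_n^\alpha$. Their Theorem~1.2 gives a medium with $\mu_+=2\mu_-$ in which $I^\eps(t_n)\ge c\,t_n^{1/4}(\log t_n)^{1/2}$.

These results leave three questions open. Which rates below $t^{1/4}$ occur? Can the diameter be large at all times, and not only along a sequence? How fast can it grow when $\mu_+=2\mu_-$? This article answers them.

Throughout, we assume that
\begin{equation}\label{eq:F}
F\in C^2([0,1])\cap C^\infty((0,1)),\quad F(0)=F(1)=0,\quad F'(0)=1,\quad F''\le0,\quad F''(0)<0.
\end{equation}
This covers the nonlinearities $F(u)=1-u-\sum_{k\ge1}p_k(1-u)^k$ of \cite{DHH26}, where $(p_k)$ is an offspring law with mean $2$ and finite variance. By \eqref{eq:F} there are constants $0<c_F\le1\le C_F$ with
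\begin{equation}\label{eq:Fquad}
c_Fu^2\le u-F(u)\le C_Fu^2,\qquad u\in[0,1].
\end{equation}
Rescaling time and space, we may always assume $\mu_-=1$.

\subsection{Main results}

\emph{Notation.} By $f=\Theta(g)$ we mean that $f(t)/g(t)$ stays between two positive constants for all large $t$. A function $g:(0,\infty)\to(0,\infty)$ is a \emph{rate function} if $g(t)\to\infty$ and, for large $t$, $g(t)$ is non-decreasing and $g(t)/t$ is non-increasing. In particular, $g(Kt)\le Kg(t)$ for $K\ge1$ and large $t$. Every unbounded positive concave function is a rate function.

Our main theorem says that each rate function is the order of the diameter in some medium, at all large times and for all levels at once.

\begin{theorem}\label{thm:main}
For every rate function $g$ there is a smooth medium with $1\le\xi\le2500$ such that, for every $\eps\in(0,1)$,
\[
I^\eps(t)=\Theta(g(t))\qquad\text{as }t\to\infty.
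\]
In particular, this holds with $g(t)=t^\alpha$ for every $\alpha\in(0,1]$.
\end{theorem}

No faster growth is possible, since $I^\eps(t)=O(t)$ in every bounded medium; see \eqref{eq:linear}. The second result is an upper bound that holds in \emph{every} critical or nearly critical medium.

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $1\le\xi\le2$, then
\[
\limsup_{t\to\infty}\frac{I^\eps(t)}{t^{1/4}(\log t)^{3/4}}\le2^{1/4}.
\]
\item[(b)] There is $C=C(\eps,F)$ such that, if $1\le\xi\le\mu$ with $\mu\in[2,3]$, then
\[
I^\eps(t)\le C\bigl((\mu-2)^{3/2}\,t+t^{1/4}(\log t)^{3/4}\bigr)\qquad\text{for all }t\ge C.
\]
\end{enumerate}
\end{theorem}

The media of \cite{DHH26} are critical at infinity, in the sense that $\limsup_{x\to\infty}\xi(x)=2\inf\xi$. Our third result prescribes the upper envelope of $I^\eps$ within this class, including the constant. It also shows that the order in Theorem~\ref{thm:upper}(a) is sharp.

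\begin{theorem}\label{thm:near}
Let $g$ be a rate function with $g(t)/\log t\to\infty$ and $g(t)/t\to0$, and let $\delta_0>0$. There is a smooth medium with $\inf\xi=1$, $\sup\xi\le2+\delta_0$ and $\limsup_{x\to\infty}\xi(x)=2$ such that
\[
\limsup_{t\to\infty}\frac{I^\eps(t)}{g(t)}=1\qquad\text{for every }\eps\in(0,1).
\]
If $g(t)\le\frac1{30}t^{1/4}(\log t)^{3/4}$ for arbitrarily large $t$, one can take $\sup\xi=2$.
\end{theorem}

\begin{remark}
By Theorems~\ref{thm:upper} and \ref{thm:near}, for $\alpha>0$ there is a medium with $\mu_+=2\mu_-$ and $0<\limsup I^\eps(t)/t^\alpha<\infty$ if and only if $\alpha\le1/4$. So the exponent $1/4$, which limits the construction in \cite{DHH26}, is a true threshold for critical media. The constants $2500$, $2^{1/4}$ and $1/30$ are not optimized. We determine neither the best constant in Theorem~\ref{thm:upper}(a) nor the smallest ratio $\mu_+/\mu_-$ for which Theorem~\ref{thm:main} holds.
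\end{remark}

\subsection{Connections to branching Brownian motion and estimates around the front}

We write $u$ for the solution to \eqref{eq:KPP}, and $U$ for this solution when $\xi\equiv1$. Other \emph{solutions} solve the same differential equation with any measurable initial condition with values in $[0,1]$. Put
\[
m(t):=\sqrt2\,t-\frac3{2\sqrt2}\log t.
\]
For $F(u)=u(1-u)$, the value $U(t,x)$ is the probability that the maximum of binary branching Brownian motion at time $t$ exceeds $x$ \cite{McK75}. In this case we quote three facts. Set
\[
\Gamma_t(y):=y\exp\Bigl\{-\sqrt2y-\frac{y^2}{2t}+\frac3{2\sqrt2}\frac{y\log t}t\Bigr\}.
\]
First, $U(t,m(t)+\cdot)$ converges to a traveling wave \cite{Bra83}. Second, $U(t,m(t)+y)\le C\Gamma_t(y)$ for $y\ge1$ and $t\ge2$ \cite[Lemma~4.1]{Cha25}. Third, $U(t,m(t)+y)/\Gamma_t(y)$ converges to a positive constant, uniformly for $y\in[a_t,b_t]$, if $a_t\to\infty$ and $b_t=o(t)$ \cite[Theorem~1.1 and Corollary~1.2]{Cha25}.

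For general $F$, \eqref{eq:Fquad} and the comparison principle show that the solution for $u(1-u)$ lies between $c_FU$ and $C_FU$. Hence, for every $F$ as in \eqref{eq:F} and all large $t$,
\begin{align}
U(t,x)&\ge c&&\text{for }x\le m(t),\label{eq:U1}\\
U(t,m(t)+y)&\le C\min\{1+y^+,\sqrt t\}\,\e^{-\sqrt2y}&&\text{for }y\in\R,\label{eq:U2}\\
U(t,m(t)+y)&\ge c\,y\,\e^{-\sqrt2y-y^2/(2t)}&&\text{for }y\in[a_t,b_t].\label{eq:U3}
\end{align}
For \eqref{eq:U2} we used $\Gamma_t(y)\le Cy\e^{-\sqrt2y-y^2/(4t)}$.

If $1\le\xi\le\mu$, then $u\ge U$. Comparison with the linearized equation gives
\begin{equation}\label{eq:exp}
u(t,x)\le\e^{(\mu+k^2/2)t-kx}\qquad\text{for every }k>0.
\end{equation}
Together with Corollary~\ref{cor:bulk} in the appendix, this shows that for large $t$
\begin{equation}\label{eq:linear}
m(t)-C\le m^{\eps,-}(t)\le m^{\eps,+}(t)\le\sqrt{2\mu}\,t+C.
\end{equation}

\subsection{Overview of the remainder of the article}

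Section~\ref{sec:general} treats arbitrary media and proves Theorem~\ref{thm:upper}. It uses the fact that $u$ is steeper than any other solution. This Sturmian idea goes back to \cite{KPP37} and has been applied to heterogeneous media in \cite{Nad15,HN22,CDO22}. Building subsolutions from solutions of the linearized equation is the method of Zlato\v s \cite{Zla12}, who uses a traveling wave profile and needs an exponential growth rate $\lambda<2\mu_-$. The new point, Lemma~\ref{lem:reduction}, is that a time-dependent profile allows every $\lambda>\mu_+$.

Section~\ref{sec:alternating} proves Theorem~\ref{thm:main}. As in \cite{HN22,DHH26}, the medium alternates between two values. Here, however, consecutive stretches have comparable lengths and the contrast is high. As a result, a new gap opens in the solution before the previous one has closed.

Sections~\ref{sec:single} and \ref{sec:full} prove Theorem~\ref{thm:near}, first analyzing one stretch and then the full medium. The idea of placing a stretch with value close to $2$ near $m(T)$, and of using moderate deviations of branching Brownian motion there, is taken from \cite{DHH26}. The appendices contain three standard tools, with proofs.

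The constants $c,C>0$ may change from line to line. Unless stated otherwise, they may depend on $F$, $\eps$, $\mu$ and $g$. Under $\P_x$, the process $(B_r)$ is a Brownian motion started at $x$.

\section{Bounding the diameter in an arbitrary medium}\label{sec:general}

\subsection{Results}

In this section $1\le\xi\le\mu$ and $\lambda>\mu$. For $\nu\in[1,\mu]$ we write $k_\nu:=\sqrt{2(\lambda-\nu)}$.

\begin{proposition}\label{prop:general}
For $\eps\in(0,1)$ there is a constant $C=C(\eps,F)$, independent of $\xi$, $\mu$ and $\lambda$, such that for $t\ge C$
\[
k_\mu\,I^\eps(t)\le\lambda t-k_1\bigl(m(t)-C\bigr)+\log(2/\eps).
\]
\end{proposition}

\subsection{Solutions with exponentially decaying initial condition}\label{sec:wa}

The Riccati equation
\begin{equation}\label{eq:riccati}
\kappa'=\kappa^2-2(\lambda-\xi)
\end{equation}
has a solution on $\R$ with $k_\mu\le\kappa\le k_1$. Indeed, the right-hand side is non-negative at $\kappa=k_1$ and non-positive at $\kappa=k_\mu$. So $[k_\mu,k_1]$ is invariant as $x$ decreases, and we may solve backwards from $x=n$ and let $n\to\infty$ along a subsequence. For $a>0$ set
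\[
\varphi(x):=\exp\Bigl\{-\int_0^x\kappa\Bigr\},\qquad v_a(t,x):=a\,\e^{\lambda t}\varphi(x).
\]
Then $\frac12\varphi''+\xi\varphi=\lambda\varphi$, and $v_a$ solves $v_t=\frac12v_{xx}+\xi v$.

Let $H:\R\to(0,1)$ be the increasing solution of $H'=F(H)$ with $\e^{-z}H(z)\to1$ as $z\to-\infty$. This normalization is possible because $(\log H-z)'\in[-C_FH,0]$ is integrable at $-\infty$. Integrating $(\e^{-z}H)'=\e^{-z}(F(H)-H)$ gives
\begin{equation}\label{eq:H}
\e^z-C_F\e^{2z}\le H(z)\le\e^z.
\end{equation}
Let $w_a$ be the solution in the medium $\xi$ with initial condition $H(\log(a\varphi))$. By comparison, $w_a$ is non-decreasing in $a$, and $w_a\le v_a$.

\begin{lemma}\label{lem:steep}
Let $t>0$ and $y=m^{\eps,+}(t)$, and choose $a$ such that $v_a(t,y)=\eps/2$. Then $w_a(t,m^{\eps,-}(t))\le\eps$.
\end{lemma}

\begin{proof}
We have $u(t,y)=\eps>w_a(t,y)$. By Lemma~\ref{lem:sturm}, $u(t,x)\ge w_a(t,x)$ for all $x\le y$. Take $x=m^{\eps,-}(t)$.
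\end{proof}

\subsection{Reduction to the homogeneous equation}

Let $V$ solve $V_t=\frac12V_{yy}+F(V)$ with $V(0,y)=H(-k_1y)$, and put
\[
X(x):=-\frac{\log(a\varphi(x))}{k_1}.
\]

\begin{lemma}\label{lem:reduction}
For all $t\ge0$ and $x\in\R$ we have $w_a(t,x)\ge V(t,X(x))$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:PQ}
P:=V_{yy}+k_1V_y\le0\qquad\text{and}\qquad Q:=V_y+k_1F(V)\ge0.
\end{equation}
By \eqref{eq:F} and parabolic regularity, $P$ and $Q$ are smooth for $t>0$, continuous up to $t=0$, and bounded on bounded time intervals. At $t=0$ we have $Q=0$ and $P=k_1^2(F'(H)-1)F(H)\le0$. The operator $\mathcal L:=\partial_t-\frac12\partial_{yy}-F'(V)$ satisfies
\[
\mathcal LV_y=0,\qquad\mathcal LV_{yy}=F''(V)V_y^2\le0,\qquad\mathcal L\bigl(F(V)\bigr)=-\tfrac12F''(V)V_y^2\ge0.
\]
Thus $\mathcal LP\le0\le\mathcal LQ$, and the maximum principle gives \eqref{eq:PQ}.

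Next, $X'=\kappa/k_1\in(0,1]$. Since $2(\lambda-\xi)=k_1^2-2(\xi-1)$, equation \eqref{eq:riccati} becomes
\[
X''=-k_1\bigl(1-X'^2\bigr)+\frac{2(\xi-1)}{k_1}.
\]
For $W(t,x):=V(t,X(x))$ we therefore obtain
\begin{align*}
W_t-\tfrac12W_{xx}-\xi F(W)&=\tfrac12(1-X'^2)V_{yy}-\tfrac12X''V_y-(\xi-1)F(V)\\
&=\tfrac12(1-X'^2)\,P-\frac{\xi-1}{k_1}\,Q\le0.
\end{align*}
So $W$ is a subsolution, and $W(0,\cdot)=w_a(0,\cdot)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general} and Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Whatever the value of $\lambda$, we have $V(0,\cdot)\ge H(0)\one_{(-\infty,0]}$. Corollary~\ref{cor:bulk}, applied in the constant medium $1$, gives $C=C(\eps,F)$ such that $V(t,\cdot)>\eps$ on $(-\infty,m(t)-C]$ for $t\ge C$.

Let $x=m^{\eps,-}(t)$, and take $y$ and $a$ from Lemma~\ref{lem:steep}. By Lemmas~\ref{lem:steep} and \ref{lem:reduction}, $V(t,X(x))\le\eps$, so that $X(x)>m(t)-C$. On the other hand, $a\varphi(y)=\frac\eps2\e^{-\lambda t}$, and hence
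\[
k_1X(x)=\lambda t+\log(2/\eps)-\int_x^y\kappa\le\lambda t+\log(2/\eps)-k_\mu I^\eps(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $\delta\ge0$,
\begin{equation}\label{eq:quadratic}
2+\delta-\sqrt2\sqrt{2(1+\delta)}=\bigl(\sqrt{1+\delta}-1\bigr)^2\le\delta^2/4.
\end{equation}
Take $\lambda=2+\delta>\mu$ with $0<\delta\le3$. Proposition~\ref{prop:general} yields
\[
\sqrt{2(2+\delta-\mu)}\;I^\eps(t)\le\frac{\delta^2t}4+\frac32\sqrt{1+\delta}\,\log t+C(\eps,F).
\]
For (a), let $\mu=2$ and $\delta=(2\log t/t)^{1/2}$. The right-hand side is then $(2+o(1))\log t$, while $\sqrt{2\delta}=2^{3/4}(\log t/t)^{1/4}$.

For (b), let $\delta=2(\mu-2)+(\log t/t)^{1/2}$. Then $2(2+\delta-\mu)\ge\delta$, so $I^\eps(t)\le C(\delta^{3/2}t+\delta^{-1/2}\log t)$. This implies the claim.
\end{proof}

\section{Level sets in an alternating medium}\label{sec:alternating}

Let $g$ be a rate function and $\mu:=2500$. Multiplying $g$ by a constant, we may assume that $g(x)\le x/2$ for large $x$. Choose $x_1$ so large that this inequality and the two monotonicity properties of $g$ hold on $[x_1,\infty)$, and that $g(x_1)\ge D$. Here $D\ge8$ is an absolute constant, fixed in the proof of Lemma~\ref{lem:sandwich}. Define
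\[
d_n:=g(x_n),\qquad x_{n+1}:=x_n+2d_n.
\]
Then $d_n\to\infty$, $x_{n+1}\le2x_n$ and $d_n\le d_{n+1}\le2d_n$. Let $\xi:\R\to[1,\mu]$ be smooth with
\begin{equation}\label{eq:medium}
\xi=\begin{cases}
1&\text{on }\bigcup_{n\ge1}[x_n,x_n+d_n],\\[0.5ex]
\mu&\text{on }(-\infty,x_1-1]\cup\bigcup_{n\ge1}[x_n+d_n+1,x_{n+1}-1].
\end{cases}
\end{equation}

\subsection{Lower bound for $I^\eps(t)$}

\begin{lemma}\label{lem:lower}
For every $\eps\in(0,1)$ we have $I^\eps(t)\ge g(t)/2$ for all large $t$.
\end{lemma}

\begin{proof}
Set $p_n^-:=x_n-4$, $p_n^+:=x_n+d_n+4$ and $z_n:=x_n+d_n/2$. Note that $\xi=\mu$ on $[p_n^\pm-3,p_n^\pm+3]$. Let
\[
T_n:=\inf\bigl\{t\ge1:\max\{u(t,p_n^-),u(t,p_n^+)\}\ge1/2\bigr\}.
\]
By \eqref{eq:linear}, $T_n\to\infty$, and $T_n\le x_n$ for large $n$. For large $n$, the maximum equals $1/2$ at time $T_n$.

\smallskip
\emph{Step 1: the solution stays small at $z_n$ until time $T_n+d_n/3$.}
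Let $(x,y)$ be one of the pairs $(x_n,p_n^-)$ and $(x_n+d_n,p_n^+)$. Since $u(T_n,y)\le1/2$, Lemma~\ref{lem:growth} with level $1/2$, $s=1$ and $\nu=\mu$ gives
\[
T_n<t+\frac2\mu\log\frac1{u(t,x)}+C\qquad\text{for all }t\ge1.
\]
As $u\le1$ and $\mu/2\ge2$, it follows that $u(t,x)\le\e^{2(t-T_n+C)}$ for $t\ge1$ at both ends of $[x_n,x_n+d_n]$. On this interval $\xi=1$, and $u(1,\cdot)\le C\e^{-3x_n}$ by \eqref{eq:exp}. Comparison with a solution of $v_t=\frac12v_{xx}+v$ therefore gives, for $t\ge1$ and $x\in[x_n,x_n+d_n]$,
\[
u(t,x)\le C\e^{2(t-T_n)}\bigl(\e^{-\sqrt2(x-x_n)}+\e^{-\sqrt2(x_n+d_n-x)}\bigr)+C\e^{t-3x_n}.
\]
For $x=z_n$ and $t\le T_n+d_n/3\le2x_n$, the right-hand side is at most $C\e^{(2/3-1/\sqrt2)d_n}+C\e^{-x_n}$, which tends to $0$. So for large $n$,
\begin{equation}\label{eq:hole}
u(t,z_n)<\eps\qquad\text{for }1\le t\le T_n+d_n/3.
\end{equation}

\emph{Step 2: the solution is large at $p_{n+1}^-$ from time $T_n+d_n/10$ on.}
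Pick $x\in\{p_n^-,p_n^+\}$ with $u(T_n,x)=1/2$, and let $y=p_{n+1}^-$. Then $|x-y|\le2d_n$. Apply Lemma~\ref{lem:growth} with $s=d_n/25$ and $\nu=\mu$. The waiting time in that lemma is at most
\[
s+\frac{4d_n^2}{\mu s}+o(d_n)=\frac{2d_n}{25}+o(d_n).
\]
So for large $n$,
\begin{equation}\label{eq:bump}
u(t,p_{n+1}^-)>\max\{\eps,1/2\}\qquad\text{for }t\ge T_n+d_n/10.
\end{equation}
In particular, $T_{n+1}\le T_n+d_n/10$.

\smallskip
\emph{Step 3: every large time is covered.}
Let $n_0$ be such that all of the above holds for $n\ge n_0$, and let $t>T_{n_0}+d_{n_0}/3$. Let $n$ be the least index $n\ge n_0$ with $t\le T_n+d_n/3$. Then $n>n_0$, and
\[
t>T_{n-1}+\frac{d_{n-1}}3\ge T_n+\frac7{30}d_{n-1}\ge T_n+\frac7{60}d_n>T_n+\frac{d_n}{10}.
\]
Both \eqref{eq:hole} and \eqref{eq:bump} apply, and so $I^\eps(t)\ge p_{n+1}^--z_n=\frac32d_n-4\ge d_n$. Finally, $t\le2x_n$ implies $g(t)\le2d_n$.
\end{proof}

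\subsection{Upper bound for $I^\eps(t)$}

We use the objects of Section~\ref{sec:wa} with $\lambda:=2501$, so that $\kappa\ge\sqrt2$. Let $\tilde\kappa$ and $\tilde\varphi$ be the corresponding functions for $\tilde\lambda:=2600$. Put
\[
\gamma:=\tilde\lambda/\lambda\in(1,1.04),\qquad d(x):=g(\max\{x,x_1\}).
\]
The next lemma is a version of the classical subsolution given by a difference of two exponentials; see \cite{NR17} for almost periodic media. What we need is an error that depends only on the local length scale $d(x)$.

\begin{lemma}\label{lem:sandwich}
There is $C_1>0$ such that $w_a(t,x)\ge v_a(t,x)-\e^{C_1d(x)}v_a(t,x)^\gamma$ for all $a>0$, $t\ge0$ and $x\in\R$.
\end{lemma}

\begin{proof}
Let $q:=\varphi^\gamma/\tilde\varphi$. Then $\rho:=(\log q)'=\tilde\kappa-\gamma\kappa$ is bounded by an absolute constant.

On an interval where $\xi\equiv\nu$, equation \eqref{eq:riccati} reads $\kappa-k_\nu=(\log(\kappa+k_\nu))'$. So the integral of $\kappa$ over the interval differs from $k_\nu$ times its length by at most an absolute constant. The same holds for $\tilde\kappa$, with $\tilde\lambda$ in place of $\lambda$. Up to such a constant, the integral of $\rho$ is thus $\rho_\nu$ times the length, where
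\[
\rho_\mu=\sqrt2\,(10-\gamma)>1,\qquad\rho_1=\sqrt2\,(\sqrt{2599}-50\gamma),\qquad\rho_1+\rho_\mu>9.
\]
If $D$ is large enough, this gives $\int_{x_n}^{x_{n+1}}\rho\ge9d_n-C\ge x_{n+1}-x_n$ for all $n$. An interval $[z,x]$ consists of a part of $(-\infty,x_1]$, of complete cells $[x_n,x_{n+1}]$, and of at most two incomplete cells, each of length at most $2d(x)$. Hence $\int_z^x\rho\ge x-z-Cd(x)$ for $z\le x$, and therefore
\begin{equation}\label{eq:q}
c\,q(x)\le\int_{-\infty}^xq\le\e^{Cd(x)}q(x).
\end{equation}
The lower bound here only uses that $\rho$ is bounded. Define
\[
j(x):=2q(x)\int_x^\infty\exp\Bigl\{-\int_x^z(\gamma\kappa+\tilde\kappa)\Bigr\}\dd z,\qquad\psi(x):=\tilde\varphi(x)\int_{-\infty}^xj.
\]
Then $cq\le j\le Cq$ and $j'=2\tilde\kappa j-2q$. Using \eqref{eq:q}, we obtain
\[
(\tilde\lambda-\xi)\psi-\tfrac12\psi''=\tilde\varphi\,\bigl(\tilde\kappa j-\tfrac12j'\bigr)=\varphi^\gamma,\qquad c\,\varphi^\gamma\le\psi\le\e^{Cd(x)}\varphi^\gamma.
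\]

Now let $\Delta:=v_a-w_a$. By \eqref{eq:Fquad} and $w_a\le\min\{1,v_a\}$,
\[
\Delta_t-\tfrac12\Delta_{xx}-\xi\Delta=\xi\bigl(w_a-F(w_a)\bigr)\le\mu C_Fv_a^\gamma=\mu C_Fa^\gamma\e^{\tilde\lambda t}\varphi^\gamma.
\]
By \eqref{eq:H}, $\Delta(0,\cdot)\le\min\{a\varphi,C_F(a\varphi)^2\}\le C_Fa^\gamma\varphi^\gamma$. So for a large constant $K$, the function $Ka^\gamma\e^{\tilde\lambda t}\psi$ is a supersolution of this linear problem. As $\Delta$ grows at most exponentially in $|x|$, the maximum principle gives
\[
\Delta\le Ka^\gamma\e^{\tilde\lambda t}\psi\le K\e^{Cd(x)}v_a^\gamma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\eps\in(0,1)$ we have $I^\eps(t)\le Cg(t)$ for all large $t$.
\end{lemma}

\begin{proof}
Let $x=m^{\eps,-}(t)$, and take $y$ and $a$ from Lemma~\ref{lem:steep}. By \eqref{eq:linear}, $d(x)\le d(y)\le Cg(t)$. Define $\theta\in(0,1)$ by $\e^{C_1d(y)}\theta^{\gamma-1}=1/2$. By Lemma~\ref{lem:growth} there is
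\[
r=2\log(2/\theta)+C=O(g(t))
\]
such that every solution $w$ with $w(t',x)\ge\theta/2$ for some $t'\ge1$ satisfies $w(t'+r,x)>\eps$.

If $r>t-1$, then \eqref{eq:linear} gives $I^\eps(t)\le Ct\le C(r+1)$, and we are done. So let $t-r\ge1$.

Suppose that $v_a(t-r,x)\ge\theta$, and choose $a'\le a$ with $v_{a'}(t-r,x)=\theta$. Lemma~\ref{lem:sandwich} gives $w_{a'}(t-r,x)\ge\theta/2$. Hence $w_a(t,x)\ge w_{a'}(t,x)>\eps$, which contradicts Lemma~\ref{lem:steep}. Therefore, using $\kappa\ge\sqrt2$,
\[
1>\theta>v_a(t-r,x)\ge\frac\eps2\,\e^{-\lambda r+\sqrt2(y-x)}.
\]
It follows that $\sqrt2\,I^\eps(t)\le\lambda r+\log(2/\eps)=O(g(t))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The medium \eqref{eq:medium} depends only on $g$. Lemmas~\ref{lem:lower} and \ref{lem:upper} show that $I^\eps(t)=\Theta(g(t))$ in this medium for every $\eps\in(0,1)$.\qed

\section{Level sets near a single stretch}\label{sec:single}

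\subsection{Results}

Let $g$ be as in Theorem~\ref{thm:near}. All asymptotics in this section refer to a parameter $T\to\infty$. Put
\[
L:=m(T),\qquad\ell:=g(T),\qquad Z:=(\ell^4/T)^{1/3}.
\]
Thus $\log T=o(\ell)$ and $\ell=o(T)$. We will consider a stretch of length $\ell$ on which the medium equals $2+\delta$. The number $\delta$ and two time scales $\beta$ and $\sigma$ are chosen as follows.

\medskip
\noindent\emph{Case 1: $\ell\le\frac1{30}T^{1/4}(\log T)^{3/4}$.} Then $Z\le\frac1{90}\log T$. Set
\[
\delta:=0,\qquad\beta:=\min\{2\log\ell,\tfrac12\log T\},\qquad\sigma:=\min\{\ell^2,(\ell^2T)^{1/3}\}.
\]
Distinguishing whether or not $\ell^2\le\sqrt T$, one checks that
\begin{equation}\label{eq:case1}
\sigma\ge\e^\beta,\qquad\sigma^2/T\le Z,\qquad\ell^2/\sigma\le1+Z,\qquad Z\le1+\beta/45.
\end{equation}

\noindent\emph{Case 2: $\ell>\frac1{30}T^{1/4}(\log T)^{3/4}$.} Then $Z\ge c\log T$ and $Z/\ell=(\ell/T)^{1/3}\to0$. The number $A:=Z\min\{Z,(\ell/Z)^{1/2}\}$ satisfies $Z=o(A)$, $A=o(\ell)$ and $A\le Z^2$. Set
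\[
\delta:=(A/T)^{1/2},\qquad\beta:=A/4,\qquad\sigma:=\delta T/3.
\]
Since $\ell^2=Z^{3/2}T^{1/2}$, we have $\ell^2/\sigma=3Z^{3/2}A^{-1/2}$, and
\begin{equation}\label{eq:case2}
\log T=o(\beta),\qquad1\le\ell^2/\sigma=o(\beta),\qquad\delta\ell^2\to\infty.
\end{equation}

In both cases,
\[
\delta\to0,\qquad\beta\to\infty,\qquad\beta+\delta^2T=o(\ell),\qquad\beta=o(\sigma),\qquad\sigma=o(T),\qquad\sigma\le\ell^2.
\]
Given $Y\ge0$, we consider media $\xi:\R\to[1,3]$ such that
\begin{equation}\label{eq:stretch}
\begin{gathered}
\xi=2+\delta\ \text{ on }[L,L+\ell],\qquad\xi\le2+\delta\ \text{ on }[L-1,\infty),\\
\xi=1\ \text{ on }[Y,L-1]\cup[L+\ell+1,5T].
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:single}
Fix $Y\ge0$ and $\eta\in(0,1)$, and let $t^*:=T-\beta/3$. For all large $T$, the following holds in every medium satisfying \eqref{eq:stretch}.
\begin{enumerate}
\item[(a)] $u(t,x)\le\e^{2(t-T+\eta\ell)}$ for all $t\ge0$ and $x\ge L-1$.
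\item[(b)] $u(t^*,x^*)<\eta$ for $x^*:=L-1-\beta/(2\sqrt2)$.
\item[(c)] $u(t^*,L+(1-\eta)\ell)>1-\eta$.
\end{enumerate}
\end{proposition}

In the rest of this section, constants and error terms may depend on $Y$ and $\eta$, but not on $\xi$. We will use that
\begin{equation}\label{eq:mdiff}
\sqrt2s-Cs/T\le L-m(T-s)\le\sqrt2s\qquad\text{for }0\le s\le T/2.
\end{equation}

\subsection{Upper bound for the solution}

Write $p:=x-L+1$, and set
\[
\omega:=\frac1{\ell+2},\qquad\lambda:=2+\delta-\frac{\omega^2}2,\qquad k:=\sqrt{2(\lambda-1)}.
\]
Note that $\lambda\to2$ and $k\to\sqrt2$.

\begin{lemma}\label{lem:source}
There is $\beta'=(1+o(1))\beta$ such that $U(T-s,x-Y)\le\e^{\beta'-\lambda s-p}$ for $0\le s\le T$ and $p\ge0$.
\end{lemma}

\begin{proof}
In Case 2 we have $2\le\lambda\le2+\delta$ by \eqref{eq:case2}. By \eqref{eq:exp} and \eqref{eq:quadratic},
\[
\log U(T-s,x-Y)\le\lambda(T-s)-k(L-1-Y+p)\le\frac{\delta^2T}4+O(\log T)-\lambda s-p.
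\]
This suffices, since $\delta^2T/4=\beta$ and $\log T=o(\beta)$.

In Case 1, first let $s\le T/2$. Then $x-Y-m(T-s)=\sqrt2s+p+O(1)$ by \eqref{eq:mdiff}, and \eqref{eq:U2} gives
\[
U(T-s,x-Y)\le C\min\{1+s,\sqrt T\}\,\e^{-2s-p}\le C\e^{\beta-\lambda s-p}.
\]
The last step uses $(1+s)\e^{-\omega^2s/2}\le C\ell^2$. For $s\ge T/2$, the bound $U(t,z)\le\e^{3t-2z}$ from \eqref{eq:exp} gives
\[
\log U(T-s,x-Y)\le\tfrac52T-2(L-1-Y)-2s-2p\le-\lambda s-p.\qedhere
\]
\end{proof}

Define
\[
\psi(p):=\begin{cases}
2\e^{kp},&p\le0,\\
4\cos(\omega p)-2\e^{-p},&0\le p\le\ell+2,\\
\psi(\ell+2)\,\e^{-k(p-\ell-2)},&p\ge\ell+2.
\end{cases}
\]
Since $4\cos1>2$, we have $0<\psi\le4$.

\begin{lemma}\label{lem:super}
For $0\le s\le T$ and $Y\le x\le5T$,
\[
u(T-s,x)\le2U(T-s,x-Y)+4\e^{\beta'-\lambda s}\psi(p)+\e^{-3s-2T}.
\]
\end{lemma}

\begin{proof}
Let $z(t,x):=u(t,x)-2U(t,x-Y)$. Where $z>0$, we have $F(u)\le F(2U)+z\le2F(U)+z$, because $F'\le1$ and $F$ is concave. At such points of $(0,T]\times[Y,5T]$, Lemma~\ref{lem:source} gives
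\begin{equation}\label{eq:z}
z_t-\tfrac12z_{xx}-\xi z\le2(\xi-1)U(t,x-Y)\le4\e^{\beta'-\lambda(T-t)-p}\,\one_{\{0\le p\le\ell+2\}}.
\end{equation}

For $x\in[Y,5T]$ with $p\notin[0,\ell+2]$, we have $(\lambda-\xi)\psi-\frac12\psi''=0$. For $0<p<\ell+2$,
\[
(\lambda-\xi)\psi-\tfrac12\psi''\ge-\tfrac12\omega^2\psi-\tfrac12\psi''=(1+\omega^2)\e^{-p}.
\]
The derivative of $\psi$ jumps downwards at both junctions. At $p=0$ it goes from $2k$ to $2$. At $p=\ell+2$ it goes from $o(1)$ to at most $-k(4\cos1-2)$. Since also $\xi\le3$, the positive function
\[
\overline z(t,x):=4\e^{\beta'-\lambda(T-t)}\psi(p)+\e^{3t-5T}
\]
is a supersolution of \eqref{eq:z}.

It remains to compare on the parabolic boundary. At $t=0$ we have $z\le0$ for $x>Y$. At $x=Y$ we have $z\le0$, because $U(t,0)\ge1/2$. At $x=5T$, \eqref{eq:exp} gives $z\le\e^{5t-10T}\le\e^{3t-5T}$. The maximum principle now yields $z\le\overline z$.
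\end{proof}

\subsection{Lower bound for the solution}

Let $s_1:=\beta'/\lambda=(\frac12+o(1))\beta$ and $t_1:=T-s_1$.

\begin{lemma}\label{lem:inside}
For $x=L+(1-\eta)\ell$ we have $u(t_1,x)\ge\e^{-\beta/9-o(\beta)}$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:source} and \ref{lem:super} show that $u(t_1-r,\cdot)\le C\e^{-\lambda r}$ on $[L,L+\ell]$ for $0\le r\le t_1$. Let $\tau$ be the exit time of $B$ from $(L,L+\ell)$, and let
\[
\mathcal E:=\{B_\tau=L,\ \sigma\le\tau\le2\sigma\}.
\]
By \eqref{eq:Fquad}, $F(u)/u\ge1-C_Fu$. Hence the Feynman--Kac formula and $u\ge U$ give
\begin{align*}
u(t_1,x)&\ge\E_x\Bigl[\exp\Bigl\{(2+\delta)\int_0^\tau\bigl(1-C\e^{-\lambda r}\bigr)\dd r\Bigr\}\,u(t_1-\tau,L);\ \mathcal E\Bigr]\\
&\ge c\,\E_x\bigl[\e^{(2+\delta)\tau}\,U(t_1-\tau,L);\ \mathcal E\bigr].
\end{align*}
On $\mathcal E$, the time $s:=s_1+\tau$ satisfies $s=(1+o(1))\tau$, $s\to\infty$ and $s=o(T)$, uniformly. By \eqref{eq:mdiff} and \eqref{eq:U3},
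\[
U(T-s,L)\ge c\,s\,\e^{-2s-s^2/(T-s)}\ge c\,\sigma\,\e^{-(1+o(1))\beta-2\tau-(1+o(1))\tau^2/T}.
\]
Since $\sigma\le\ell^2$, Brownian scaling and Lemma~\ref{lem:exit} give $\P_x(\mathcal E)\ge c\,\e^{-\ell^2/(4\sigma)}$. Altogether,
\[
\log u(t_1,x)\ge\log\sigma-\beta-\frac{\ell^2}{4\sigma}+\min_{\sigma\le\tau\le2\sigma}\Bigl(\delta\tau-(1+o(1))\frac{\tau^2}T\Bigr)-o(\beta).
\]
In Case 1, \eqref{eq:case1} shows that the right-hand side is at least $-5Z-o(\beta)\ge-\beta/9-o(\beta)$.

In Case 2, the concave function $\delta\tau-\tau^2/T$ equals $2A/9=8\beta/9$ at both $\tau=\sigma$ and $\tau=2\sigma$. Moreover, $\tau^2/T=O(\beta)$. By \eqref{eq:case2}, the right-hand side is again at least $-\beta/9-o(\beta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:single}}

\emph{Part (a).} We use the supersolution of Hamel and Nadin \cite{HN22}. With $\nu:=2+\delta$ and $b:=\sqrt{2(\nu-1)}$, consider
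\[
2\e^{\nu t-b(L-1-Y)}\cosh\bigl(b(L-1-x)^+\bigr).
\]
This function is $C^1$, is a supersolution of $v_t=\frac12v_{xx}+\xi v$ for $x>Y$, and is at least $1$ at $x=Y$. So it dominates $u$ for $x\ge Y$. By \eqref{eq:quadratic},
\[
\nu T-b(L-1-Y)\le\delta^2T/4+O(\log T)=o(\ell).
\]
Hence $u(t,x)\le\e^{\nu(t-T+\eta\ell)}$ for $x\ge L-1$. As $u\le1$ and $\nu\ge2$, we may replace $\nu$ by $2$.

\smallskip
\emph{Part (b).} Apply Lemma~\ref{lem:super} with $s=\beta/3$ and $p=-\beta/(2\sqrt2)$. By \eqref{eq:mdiff},
\[
x^*-Y-m(t^*)=\sqrt2\bigl(\tfrac13-\tfrac14\bigr)\beta+O(1)\to\infty,
\]
so the first term tends to $0$ by \eqref{eq:U2}. The second term equals $\exp\{(1-\frac23-\frac12+o(1))\beta\}$, which tends to $0$. So does the third.

\smallskip
\emph{Part (c).} Combine Lemma~\ref{lem:inside} with Lemma~\ref{lem:growth}, for $y=x$, $s=1$ and $\nu=2$. This gives $u(t,L+(1-\eta)\ell)>1-\eta$ for all $t\ge t_1+\beta/9+o(\beta)$. The time $t^*=t_1+(\frac16+o(1))\beta$ is in this range.\qed

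\section{Transfer from a single stretch to the full medium}\label{sec:full}

We now prove Theorem~\ref{thm:near}. If Case 1 occurs for arbitrarily large $T$, we use only such values of $T$. Otherwise, all large $T$ belong to Case 2. An index $n$ marks the quantities of Section~\ref{sec:single} that belong to $T=T_n$.

Let $Y_0:=0$, $T_0:=1$ and $\eta_n:=1/(n+1)$. Choose $T_n$ inductively, so large that Proposition~\ref{prop:single} applies with $Y=Y_{n-1}$ and $\eta=\eta_n$, and that
\[
L_n-1>\max\{Y_{n-1},5T_{n-1}\},\qquad T_n-\ell_n>T_{n-1}+1,\qquad\delta_n\le\min\{\delta_{n-1},1/n\}.
\]
Then put $Y_n:=L_n+\ell_n+1$. Let $\xi$ be a smooth function that equals $2+\delta_n$ on $[L_n,L_n+\ell_n]$, takes values in $[1,2+\delta_n]$ on $[L_n-1,Y_n]$, and equals $1$ outside these intervals. This medium satisfies \eqref{eq:stretch} for every $n$, and its supremum and limit superior are as required in Theorem~\ref{thm:near}. Fix $\eps\in(0,1)$.

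\subsection{Lower bound for $I^\eps(t_n^*)$}

Once $\eta_n<\min\{\eps,1-\eps\}$, parts (b) and (c) of Proposition~\ref{prop:single} give
\begin{equation}\label{eq:nearlower}
I^\eps(t_n^*)\ge(1-\eta_n)\ell_n\ge(1-\eta_n)\,g(t_n^*)
\end{equation}
for large $n$.

\subsection{Upper bound for $I^\eps(t)$}

The times $S_n:=T_n-\eta_n\ell_n$ increase to infinity. We claim that for $t\ge0$ and $x\ge Y_n$,
\begin{equation}\label{eq:between}
u(t,x)\le\e^{2(t-S_n)-\sqrt2(x-Y_n)}+\e^{2(t-S_{n+1})}.
\end{equation}
For $x\ge L_{n+1}-1$, this follows from Proposition~\ref{prop:single}(a) with index $n+1$. On $[Y_n,L_{n+1}-1]$ we have $\xi=1$, and the right-hand side is a supersolution there. It dominates $u$ at time $0$, and at the two ends of the interval by Proposition~\ref{prop:single}(a) with indices $n$ and $n+1$. This proves \eqref{eq:between}.

Define $K$ by $\e^{-2K}=\eps/3$, and let $S_n-K\le t\le S_{n+1}-K$. By \eqref{eq:between}, $u(t,x)\le2\eps/3$ for $x\ge Y_n+\sqrt2(t-S_n+K)$. As $L_n\le\sqrt2T_n$, this implies
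\[
m^{\eps,+}(t)\le\sqrt2\,t+(1+\sqrt2\eta_n)\ell_n+C.
\]
Since $t\ge(1-o(1))T_n$, we have $\ell_n=g(T_n)\le(1+o(1))g(t)$. With \eqref{eq:linear} and $\log t=o(g(t))$, we conclude that
\begin{equation}\label{eq:nearupper}
I^\eps(t)\le(1+o(1))g(t)\qquad\text{as }t\to\infty.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:near}}

The medium constructed above does not depend on $\eps$. By \eqref{eq:nearlower} and \eqref{eq:nearupper}, $\limsup_{t\to\infty}I^\eps(t)/g(t)=1$ for every $\eps\in(0,1)$. If Case 1 occurs for arbitrarily large $T$, then $\delta_n=0$ for all $n\ge1$, and $\sup\xi=2$.\qed

\appendix

\section{A growth lemma}

\begin{lemma}\label{lem:growth}
Let $1\le\xi\le\mu$ and $\eps\in(0,1)$. There is $C=C(\eps,\mu,F)$ with the following property. Let $w$ be a solution, let $t,s\ge1$ and $w(t,x)>0$, and suppose that $\xi\ge\nu\ge1$ on $[y-3,y+3]$. Then $w(t',y)>\eps$ whenever
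\[
t'\ge t+s+\frac2\nu\Bigl(\log\frac1{w(t,x)}+\frac{(|x-y|+3)^2}{2s}+\log s\Bigr)+C.
\]
\end{lemma}

\begin{proof}
Let $G_r$ be the centered Gaussian density with variance $r$. Since $0\le\xi F(w)\le\mu w$,
\[
w(t,\cdot)\le\e^\mu\,G_1*w(t-1,\cdot),\qquad w(t+s,\cdot)\ge G_{1+s}*w(t-1,\cdot).
\]
The inequality $(a+b)^2/(1+s)\le a^2+b^2/s$ gives $G_{1+s}(a+b)\ge(2s)^{-1}\e^{-b^2/(2s)}G_1(a)$. With $\zeta:=1/(4C_F)$, it follows that on $[y-3,y+3]$
\[
w(t+s,\cdot)\ge h:=\min\Bigl\{\zeta,\ \frac{\e^{-\mu}}{2s}\,\e^{-(|x-y|+3)^2/(2s)}\,w(t,x)\Bigr\}.
\]
We have $F(u)\ge\frac34u$ on $[0,\zeta]$, and $\pi^2/72<1/4$. Hence the function $(r,z)\mapsto h\,\e^{\nu r/2}\cos(\pi(z-y)/6)$ is a subsolution on $[y-3,y+3]$ for $0\le r\le r_0:=\frac2\nu\log(\zeta/h)$. Therefore $w(t+s+r_0,\cdot)\ge\zeta/2$ on $[y-1,y+1]$.

From this time on, $w$ dominates the solution in the constant medium $1$ with initial condition $\frac\zeta2\one_{[y-1,y+1]}$. That solution converges to $1$ locally uniformly \cite{AW78}, so it exceeds $\eps$ at $y$ after a time depending only on $\eps$ and $F$.
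\end{proof}

\begin{corollary}\label{cor:bulk}
Let $1\le\xi\le\mu$, $\eps\in(0,1)$ and $\theta\in(0,1]$. There is $C=C(\eps,\theta,\mu,F)$ such that every solution with $w(0,\cdot)\ge\theta\one_{(-\infty,0]}$ satisfies $w(t,x)>\eps$ for $t\ge C$ and $x\le m(t)-C$.
\end{corollary}

\begin{proof}
By concavity, $\theta U$ is a subsolution. So \eqref{eq:U1} gives $w(t',x)\ge c\theta$ for large $t'$ and $x\le m(t')$. By Lemma~\ref{lem:growth}, $w(t'+r,x)>\eps$ for some constant $r$. Finally, $m(t')\ge m(t'+r)-\sqrt2r$.
\end{proof}

\section{A one-crossing property}

The following form of the Sturmian principle is well known. We prove it by the path-switching argument of Karlin and McGregor \cite{KM59}.

\begin{lemma}\label{lem:sturm}
Let $w$ be any solution in the medium $\xi$, and let $t>0$. If $u(t,y)>w(t,y)$, then $u(t,x)\ge w(t,x)$ for all $x<y$.
\end{lemma}

\begin{proof}
The difference $z:=u-w$ solves $z_t=\frac12z_{xx}+b(t,x)z$ with $b$ bounded. Let $f_+$ and $f_-$ be the positive and negative parts of $z(0,\cdot)$. Then $f_+$ vanishes on $(0,\infty)$ and $f_-$ vanishes on $(-\infty,0]$. By the Feynman--Kac formula, $z(t,\cdot)=z_+-z_-$, where
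\[
z_\pm(x):=\E_x\bigl[\Phi(B)f_\pm(B_t)\bigr],\qquad\Phi(B):=\exp\Bigl\{\int_0^tb(t-r,B_r)\dd r\Bigr\}.
\]
Let $B$ and $B'$ be independent Brownian motions started at $x<y$. Then
\[
z_+(x)z_-(y)-z_-(x)z_+(y)=\E\bigl[\Phi(B)\Phi(B')\bigl(f_+(B_t)f_-(B'_t)-f_-(B_t)f_+(B'_t)\bigr)\bigr].
\]
On the event that the paths meet by time $t$, exchange them after their first meeting. This preserves their joint law and the product $\Phi(B)\Phi(B')$, and changes the sign of the last factor. So this event contributes $0$. On its complement, $B_t<B'_t$, and hence $f_-(B_t)f_+(B'_t)=0$.

Thus $z_+(x)z_-(y)\ge z_-(x)z_+(y)$. This is incompatible with $z_-(x)>z_+(x)$ and $z_+(y)>z_-(y)$.
\end{proof}

\section{Exit time}

\begin{lemma}\label{lem:exit}
Let $z\in(0,1)$, and let $\tau$ be the exit time of $B$ from $(0,1)$. There is $c=c(z)>0$ such that $\P_z(B_\tau=0,\ \theta\le\tau\le2\theta)\ge c\,\e^{-1/(4\theta)}$ for all $\theta\in(0,1]$.
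\end{lemma}

\begin{proof}
The probability is positive and continuous in $\theta$, so it suffices to consider $\theta\to0$. Let $\tau_a$ be the hitting time of $a$. By the strong Markov property and symmetry, $\P_z(\tau_1<\tau_0\le2\theta)\le\P_0(\tau_{2-z}\le2\theta)$. The probability in the lemma is therefore at least
\[
\P_z(\tau_0\le2\theta)-\P_z(\tau_0<\theta)-\P_0(\tau_{2-z}\le2\theta).
\]
By the reflection principle, these three terms are of the form $\e^{-(1+o(1))a/\theta}$, with $a=z^2/4$, $a=z^2/2$ and $a=(2-z)^2/4$, respectively. The first term dominates, and $z^2/4<1/4$.
\end{proof}

\end{document}
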